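# Planar non-formality of the framed little disks operads over all fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$ and let $k$ be a field. We prove that the chain operad of the framed little $d$-disks operad is not formal as a non-symmetric operad if $d$ is odd or $k$ has positive characteristic. The remaining cases are known to be formal, so this settles the question for all $d$ and $k$. We also prove that the unframed little $2$-disks operad is not formal as a non-symmetric operad in any positive characteristic. This was previously known in characteristic two.

## 1. Introduction

A dg operad is *formal* if a zigzag of quasi-isomorphisms of operads connects it to its homology. In this paper operads are *planar* (non-symmetric) and live in arities $\ge1$. Non-formality in this sense implies non-formality as a symmetric operad, with or without arity zero. We write $D_d$ for the little $d$-disks operad and $fD_d=D_d\rtimes SO(d)$ for its framed version.

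### Known results

In characteristic zero the following is known.

* $fD_2$ is formal (Giansiracusa–Salvatore [GS], Ševera [Se]).
* Moriya [Mo1] proved that $C_*(fD_d;\mathbb Q)$ is not formal as a planar operad for odd $d\ge5$.
* Khoroshkin and Willwacher [KW], working with symmetric operads over $\mathbb R$, proved that $fD_d$ is formal for even $d\ge4$ and not formal for odd $d\ge3$. The formality theorem of [BCH] concerns a different notion, formality as an $\infty$-operad.

In positive characteristic, symmetric non-formality of $D_d$ follows easily from the action of the symmetric groups. The planar question, raised by Lambrechts and Volić [LV], is harder.

* Salvatore [Sa2] proved that $D_2$ is not formal over $\mathbb F_2$, and left odd characteristic open.
* The *map* $C_*(D_1)\to C_*(D_2)$ is not formal in any positive characteristic. Salvatore observed that this follows from a theorem of Goodwillie [Go]; see the introduction of [Mo2]. This does not by itself give non-formality of $D_2$: in characteristic zero the map is not formal [TW], although $D_2$ is.
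* Marino and Salvatore [MS] proved that Sinha's spectral sequence for $D_3$ does not collapse over $\mathbb F_2$.
* In the positive direction, $C_*(D_d;\mathbb F_p)$ is formal up to degree $(d-1)(p-2)$ [BH].

I know of no earlier planar non-formality result for the framed operads in positive characteristic.

### New results

**Theorem A.** *Let $d\ge2$ and let $k$ be a field. If $d$ is odd or $\operatorname{char}k>0$, then $C_*(fD_d;k)$ is not formal as a planar operad.*

Formality descends along field extensions in characteristic zero [Em, §4.1]. Together with [GS, Se, KW], Theorem A therefore gives a complete classification.

**Corollary.** *For $d\ge2$, the planar operad $C_*(fD_d;k)$ is formal if and only if $d$ is even and $\operatorname{char}k=0$.*

**Theorem B.** *For every field $k$ of positive characteristic, $C_*(D_2;k)$ is not formal as a planar operad.*

Theorem A is new in every positive characteristic and every dimension. This includes the even dimensions, where the operad is formal in characteristic zero. Theorem B is new in every odd characteristic. We make no claim about the unframed operads $D_d$ with $d\ge3$.

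Theorem A follows from a result for more general structure groups. Here $K_V$ is the Kontsevich model of the little disks operad of $V$, recalled in §2.

**Theorem C.** *Let a compact Lie group $G$ act orthogonally on $V=\mathbb R^d$, where $d\ge2$. Let $\kappa:S^1\to G$ be a homomorphism whose nonzero weights on $V$ are invertible in $k$, and let $V_0$ be its fixed subspace. Then $C_*(K_V\rtimes G;k)$ is not formal in either of the following cases.*

1. *$\dim V_0=1$.*
2. *$\dim V_0=2$, $\operatorname{char}k>0$, $G$ is connected, and some homomorphism $\lambda:S^1\to G$ commutes with $\kappa$ and rotates $V_0$ with weight one.*

To deduce Theorem A, write $\mathbb R^d=V_0\oplus\mathbb C^r$ with $\dim V_0\in\{1,2\}$. Let $\kappa$ act by scalars on $\mathbb C^r$ and, for even $d$, let $\lambda$ rotate $V_0$. Theorem C also applies to $O(2r+1)$ in every characteristic, and to $U(r+1)$ in positive characteristic.

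### Method

We show that formality survives equivariant localization to the fixed subspace $V_0$. Equivariant localization was used for little disks operads in [KW], with differential forms.

For $\dim V_0=1$, formality would bound the number of planar generators of the Poisson operad by the number of simple permutations. This bound fails in arity five.

For $\dim V_0=2$, we obtain a $2$-periodic form of formality for $fD_2$. As in [Mo1], we then use the Hochschild spectral sequence. In characteristic $p$, the Frobenius map makes the Hochschild complex acyclic, so the multiplication is rigid. A variant of Kaledin's scaling argument [Ka] then forces the spectral sequence to degenerate at a nonzero page, which is a contradiction.

## 2. Preliminaries

Formality is preserved by field extensions, so **we assume that $k$ is algebraically closed**. Gradings are homological, and $C_*$ denotes normalized singular chains over $k$. Products and tensor products of operads are taken aritywise. Put
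$$F=k[u^{\pm1}],\qquad |u|=-2.$$

### 2.1. Topological models

Let $K_V(n)$ be the closure of the image of the direction map
$$\operatorname{Conf}_n(V)\to\prod_{i<j}S(V).$$
These spaces form an operad with an $O(V)$-action. The equivariant map $\operatorname{Conf}_n(V)\to K_V(n)$ is a homotopy equivalence [Si]. The semidirect product $K_V\rtimes G$ has spaces $K_V(n)\times G^n$ and compositions
$$(x;g_1,\dots,g_a)\circ_i(y;h_1,\dots,h_b)=(x\circ_i g_iy;\ g_1,\dots,g_ih_1,\dots,g_ih_b,\dots,g_a).$$
The operads $K_d=K_{\mathbb R^d}$ and $fK_d=K_d\rtimes SO(d)$ are weakly equivalent to $D_d$ and $fD_d$ [Si, Sa1]. The operad $K_1$ is the discrete operad of permutations under block substitution.

For $d\ge2$, the operad $E=H_*(K_V)$ is the Poisson operad [Co]. Under compositions and permutations, it is generated by a commutative associative product $m\in E(2)_0$ and a bracket $b\in E(2)_{d-1}$. Call degree $w(d-1)$ *weight* $w$. The Poincaré polynomial of $E(n)$ by weight is
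$$\prod_{j=1}^{n-1}(1+jt).\tag{1}$$
In particular, $\dim H_*(K_d(n))=n!$ for every $d\ge1$.

### 2.2. Cell models

We use the standard model structure on planar dg operads [Mu]. If a non-negatively graded operad $C$ is formal, there are quasi-isomorphisms
$$C\xleftarrow{\ \alpha\ }Q\xrightarrow{\ \beta\ }H_*(C)\tag{2}$$
with $\alpha$ surjective and $Q$ non-negatively graded and free as a graded operad. After composing $\beta$ with an automorphism, we may assume $\alpha_*=\beta_*$.

### 2.3. Twisting

Let $Q$ be a non-negatively graded dg operad. A *twisting element* is a series $\tau=\sum_{j\ge1}\tau_ju^j$ of degree $-1$, with $\tau_j\in Q(1)$, such that $d\tau+\tau\circ_1\tau=0$.

Let $Q^\tau$ be the operad $Q((u))$ of homogeneous Laurent series, with differential
$$d_\tau x=dx+\tau\circ_1x-(-1)^{|x|}\sum_i x\circ_i\tau .$$
The operad axioms show that $d_\tau$ is a derivation of square zero. For a non-negatively graded left dg $Q(1)$-module $M$, put $M^\tau=(M((u)),d+\tau)$.

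**Lemma 2.1.** *Twisting preserves surjections and quasi-isomorphisms, both of operads and of modules. Twisting elements lift along surjective quasi-isomorphisms.*

*Proof.* The statement about surjections is clear. Take a cycle in the twisted cone of a quasi-isomorphism. Its lowest coefficient is a cycle in the untwisted cone, hence a boundary there. We can therefore remove the coefficients one at a time, and this process converges $u$-adically.

To lift $\tau$, solve $d\tau_j=-\sum_{0<a<j}\tau_a\circ_1\tau_{j-a}$ inductively. This is possible because the kernel of the surjection is acyclic. ∎

Let $\sigma\in C_1(S^1)$ be the singular simplex $t\mapsto e^{2\pi it}$. It is a cycle and is primitive for the Alexander–Whitney coproduct. Its Pontryagin square is zero, since the two shuffles cancel in an abelian group. Thus $u\sigma$ is a twisting element. We also write $\sigma$ for $\kappa_*\sigma\in C_1(G)$.

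The next lemma is the classical localization theorem in this setting.

**Lemma 2.2.** *For $\kappa$ as in Theorem C, inclusion induces a quasi-isomorphism*
$$C_*(K_{V_0}(n))\otimes F\longrightarrow C_*(K_V(n))^{u\sigma}.$$

*Proof.* The element $\sigma$ acts as zero on normalized chains of a space with trivial action. The homology of $K_{V_0}(n)$ is finite-dimensional, so we may replace the source by $C_*(K_{V_0}(n))^{u\sigma}$. By Lemma 2.1 it suffices to show that
$$C_*(\operatorname{Conf}_n(V),\operatorname{Conf}_n(V_0))^{u\sigma}$$
is acyclic.

This pair consists of a smooth $S^1$-manifold and its fixed set. It has a finite-dimensional relative equivariant CW structure [Il], with cells $(S^1/C_l)\times D^j$. Each $l$ divides a nonzero weight and so is invertible in $k$. The relative homology of two successive skeleta lies in degrees $j$ and $j+1$, and $\sigma$ maps the first isomorphically to the second. The spectral sequence of the complete $u$-adic filtration therefore vanishes at $E^2$. Induction over the skeleta finishes the proof. ∎

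## 3. Localizing formality

Fix the data of Theorem C and put
$$C=C_*(K_V\rtimes G),\qquad H=H_*(C)=E\rtimes H_*(G).$$
Let $Z=K_{V_0}=K_1$ in case 1, and $Z=K_{V_0}\rtimes S^1=fK_2$ in case 2. Put $P=C_*(Z)$.

We write $\operatorname{pr}$ for the maps that forget framings, for example
$$\operatorname{pr}:H(n)=E(n)\otimes H_*(G)^{\otimes n}\to E(n).$$
These need not be maps of operads.

**Proposition 3.1.** *Suppose that $C$ is formal. Then there are a twisting element $\bar\tau$ of $H$ and maps of dg operads over $k$*
$$P\longleftarrow P'\xrightarrow{\ \varphi\ }H^{\bar\tau},$$
*where the left map is a surjective quasi-isomorphism, with the following properties.*

* *(a) $\bar\tau$ acts as zero on every $E(n)\otimes F$. Hence $\operatorname{pr}:H^{\bar\tau}(n)\to E(n)\otimes F$ is a chain map to a complex with zero differential.*
* *(b) There are $F$-linear isomorphisms $\ell_n:H_*(K_{V_0}(n))\otimes F\to E(n)\otimes F$ such that $\operatorname{pr}\circ\varphi_*=\ell_n\circ\operatorname{pr}$ on $H_*(Z(n))$.*

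*Proof.* Choose (2). Lift $u\sigma$ to a twisting element $\tau$ of $Q$, and put $\bar\tau=\beta(\tau)$.

**Step 1: removing the framings.** Let $R=Q(1)^{\otimes n}$, which acts on $Q(n)$ on the right. Since $\alpha_*=\beta_*$, the augmentations of $C_*(G)$ and $H_*(G)$ induce the same augmentation of $R$. Set
$$N(n)=Q(n)\otimes_R k.$$
The maps $\operatorname{pr}\alpha$ and $\operatorname{pr}\beta$ induce maps of left $Q(1)$-modules
$$C_*(K_V(n))\longleftarrow N(n)\longrightarrow E(n).\tag{3}$$

We claim that both are quasi-isomorphisms. As a graded $R$-module, $Q(n)$ is free on the trees with no unary vertex adjacent to a leaf. All gradings are non-negative, so filtering by the degree of these generators shows that $Q(n)$ is semifree. Its homology is the free module $E(n)\otimes H_*(R)$.

Choosing cycles that represent a basis of $E(n)$ gives a quasi-isomorphism of semifree modules $E(n)\otimes R\to Q(n)$. This is a homotopy equivalence, so $E(n)\to N(n)$ is a quasi-isomorphism. Its composite with either map in (3) induces the identity on $E(n)$. This proves the claim.

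By Lemmas 2.1 and 2.2 we obtain isomorphisms
$$H_*(K_{V_0}(n))\otimes F\ \cong\ H_*\big(C_*(K_V(n))^{u\sigma}\big)\ \cong\ H_*(N(n)^\tau)\ \cong\ H_*(E(n)^{\bar\tau}).\tag{4}$$
The left side has dimension $n!$ over the graded field $F$. So does the complex $E(n)^{\bar\tau}$ itself, and its differential must therefore vanish. This proves (a). Define $\ell_n$ to be (4).

**Step 2: the circle operad.** Let $T$ be the semidirect product of the one-point operad with $S^1$, so that $T(n)=(S^1)^n$. Let $A(n)=C_*(S^1)^{\otimes n}$. This is a dg operad: to form $x\circ_iy$, apply the iterated coproduct to the $i$th factor of $x$ and multiply by $1\otimes\cdots\otimes y\otimes\cdots\otimes1$.

The Alexander–Whitney map is natural and coassociative, preserves Pontryagin products [EM, §17], and is left inverse to the shuffle map. It is therefore a surjective quasi-isomorphism of operads $C_*(T)\to A$. The same then holds for $C_*(T)^{u\sigma}\to A^{u\sigma}$.

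Since $\sigma$ is primitive, the elements $1^{\otimes n}$ are cycles of $A^{u\sigma}$. They span a copy of the planar associative operad $\mathrm{As}$, with $\mathrm{As}(n)=k$. Let $W\subset C_*(T)^{u\sigma}$ be its preimage. Then $W\to\mathrm{As}$ is a surjective quasi-isomorphism. It is given by applying the augmentation $\varepsilon:C_*(T(n))\to k$ to each coefficient.

**Step 3: the comparison.** There is a map of topological operads $Z\times T\to K_V\rtimes G$ given by
$$\big((y;l_1,\dots,l_n),(z_1,\dots,z_n)\big)\longmapsto\big(y;\lambda(l_1)\kappa(z_1),\dots,\lambda(l_n)\kappa(z_n)\big).$$
In case 1 the $l_i$ are omitted. The formula respects compositions because $\kappa$ fixes $K_{V_0}$ pointwise and commutes with $\lambda$. On chains it sends $\mathrm{id}\otimes\sigma$ to $\sigma$, so it induces a map of dg operads $P\otimes W\to C^{u\sigma}$. Define
$$P'=(P\otimes W)\times_{C^{u\sigma}}Q^\tau .$$
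Both $P'\to P\otimes W$ and $P\otimes W\to P\otimes\mathrm{As}=P$ are surjective quasi-isomorphisms. Let $\varphi$ be the composite $P'\to Q^\tau\to H^{\bar\tau}$.

The composite $Z(n)\times T(n)\to K_V(n)$ does not depend on the $T(n)$ coordinate. Hence the map
$$(P\otimes W)(n)\to C^{u\sigma}(n)\to C_*(K_V(n))^{u\sigma}$$
sends $x\otimes w$ to $\varepsilon(w)\operatorname{pr}(x)$. So the map $P'(n)\to Q^\tau(n)\to N(n)^\tau$ corresponds on homology, under the first two isomorphisms in (4), to $\operatorname{pr}:H_*(Z(n))\to H_*(K_{V_0}(n))$. Composing with $N(n)^\tau\to E(n)^{\bar\tau}$ gives (b). ∎

## 4. A fixed line: proof of Theorem C, case 1

Here $d\ge3$ is odd. Suppose that $C$ is formal. Let $\mathrm{Dec}(n)\subset E(n)$ be the span of all composites $x\circ_iy$ in which both $x$ and $y$ have arity at least two.

### An upper bound from formality

A permutation of length $n$ is *simple* if it maps no interval of length $2,\dots,n-1$ onto an interval. Equivalently, it is not a composite of two elements of $K_1$ of arity at least two. There are no simple permutations of length $3$. Those of lengths $4$ and $5$ are
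$$2413,\ 3142;\qquad 24153,\ 25314,\ 31524,\ 35142,\ 41352,\ 42513.$$

The formula for the semidirect product gives
$$\operatorname{pr}(H(a)\circ_iH(a'))\subset E(a)\circ_iE(a').$$
Since $\varphi$ is a map of operads, Proposition 3.1(b) shows that $\ell_n$ sends every non-simple permutation into $\mathrm{Dec}(n)\otimes F$. As $\ell_n$ is an isomorphism,
$$\mathrm{Dec}(3)=E(3),\qquad \operatorname{codim}\mathrm{Dec}(4)\le2,\qquad \operatorname{codim}\mathrm{Dec}(5)\le6.\tag{5}$$

### A lower bound from the Poisson relations

Let $E'\subset E$ be the planar suboperad generated by $m$ and $b$. The bracket has even degree. Associativity and the Leibniz rule give
$$m\circ_1m=m\circ_2m,\qquad b\circ_1m=b\circ_2m+m\circ_2b-m\circ_1b.$$
Use these identities, from left to right, to rewrite planar binary trees with vertices labelled $m$ or $b$.

The rewriting terminates. Each term containing $\circ_2$ lowers the number of pairs consisting of a vertex and a leaf above its first input. The remaining term preserves the shape of the tree and moves an $m$-vertex closer to the root.

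So $E'$ is spanned by the trees in which no $m$-vertex is attached to the first input of another vertex. Let $f=\sum f_n(t)x^n$ count these trees by arity and weight. Let $y$ count those that are trivial or have root $b$. Then
$$y=x+tyf,\qquad f=x+(1+t)yf.$$
This gives
$$
\begin{aligned}
f_2&=1+t,& f_3&=1+3t+2t^2,\\
f_4&=1+6t+10t^2+5t^3,& f_5&=1+10t+30t^2+35t^3+14t^4 .
\end{aligned}
$$

By (5), $E(3)=E'(3)$, and hence $\mathrm{Dec}(4)=E'(4)$. Let $Y$ be a homogeneous complement of $E'(4)$ in $E(4)$. By (1), the Poincaré polynomial of $E(4)$ is $1+6t+11t^2+6t^3$. That of $Y$ is therefore at least $t^2+t^3$ coefficientwise, and by (5) it equals $t^2+t^3$.

Now
$$\mathrm{Dec}(5)=E'(5)+\sum_{i=1}^4Y\circ_iE(2)+\sum_{i=1}^2E(2)\circ_iY .$$
Its Poincaré polynomial is bounded coefficientwise by
$$f_5+6(1+t)(t^2+t^3)=1+10t+36t^2+47t^3+20t^4 .$$
The polynomial of $E(5)$ is $1+10t+35t^2+50t^3+24t^4$. Comparing weights $3$ and $4$ gives
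$$\operatorname{codim}\mathrm{Dec}(5)\ge3+4=7.$$
This contradicts (5). ∎

## 5. Dimension two in characteristic $p$

In this section $\operatorname{char}k=p>0$, and $Z$ is $K_2$ or $fK_2$.

### 5.1. A vanishing theorem

For a cosimplicial space $X^\bullet$, let $L(X)$ be the direct sum total complex of the cochain groups $C^j(X^s;\mathbb F_p)$, placed in homological degree $s-j$. The filtration by $s$ is exhaustive and bounded below. It gives a convergent spectral sequence
$$E^2_{s,j}=\pi_sH^j(X^\bullet;\mathbb F_p)\ \Longrightarrow\ H_{s-j}L(X).$$

The next lemma is a form of the vanishing theorem for cosimplicial spaces in [Go]; see also [Bou]. We include a proof.

**Lemma 5.1.** *$H_nL(X)=0$ for every $n>0$.*

*Proof.* Let $M_s^j$ be the algebra of $\mathbb F_p$-valued functions on the singular $j$-simplices of $X^s$. It is simplicial in $s$ and cosimplicial in $j$, and every element satisfies $v^p=v$. We may compute $H_*L(X)$ from its doubly normalized complex $NM$. Write $\partial$ for the differential lowering $s$ and $\delta$ for the one raising $j$, with signs chosen so that they anticommute.

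A cycle of degree $n>0$ is a finite sum $z=\sum_{j=0}^Jz_j$ with $z_j\in NM_{n+j}^j$, such that
$$\partial z_0=0,\qquad \partial z_j=-\delta z_{j-1}\quad(1\le j\le J),\qquad \delta z_J=0 .$$
By the Dold–Kan correspondence, there is a simplicial-cosimplicial vector space $U$ whose normalized double complex has basis $\zeta_0,\dots,\zeta_J,\eta_1,\dots,\eta_J$. Here $\zeta_j$ has the bidegree of $z_j$, and the only nonzero differentials are
$$\partial\zeta_j=\eta_j=-\delta\zeta_{j-1}\qquad(1\le j\le J).$$
There is a map $U\to M$ sending $\zeta_j$ to $z_j$. Since $v^p=v$ in $M$, it factors as
$$U\xrightarrow{\ v\mapsto v^p\ }\operatorname{Sym}^pU\longrightarrow M,$$
and both maps are $\mathbb F_p$-linear. It suffices to prove that $H_n(\operatorname{Tot}N\operatorname{Sym}^pU)=0$.

Let $U_0$ be the quotient of $U$ corresponding to $\zeta_0$ alone. It is cosimplicially constant, with value the simplicial vector space $K(\mathbb F_p,n)$. The rows $j\ge1$ of $NU$ are $\partial$-acyclic. So in each cosimplicial degree, $U\to U_0$ is a weak equivalence of simplicial vector spaces, and hence a simplicial homotopy equivalence. The same is then true after applying $\operatorname{Sym}^p$.

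The normalizations of $\operatorname{Sym}^pU$ and $\operatorname{Sym}^pU_0$ vanish for $s>p(n+J)$, since this holds for the $p$th tensor powers. Each total degree thus involves finitely many bidegrees, and we get
$$H_n(\operatorname{Tot}N\operatorname{Sym}^pU)\cong\pi_n\operatorname{Sym}^pK(\mathbb F_p,n).$$
Since $K(\mathbb F_p,n)$ is zero below simplicial degree $n$, this group is a quotient of $\pi_n(K(\mathbb F_p,n)^{\otimes p})$. That group is zero by the Eilenberg–Zilber theorem, because $n<pn$. ∎

### 5.2. The cosimplicial space of $Z$

Add the one-point space $Z(0)$. A fixed direction $v_0\in S^1=K_2(2)$ defines a strictly associative multiplication $m\in Z(2)$. The spaces $Z(s)$ then form a cosimplicial space [Si, Sa1]. Its cofaces send $x$ to
$$m\circ_2x,\quad x\circ_1m,\quad\dots,\quad x\circ_sm,\quad m\circ_1x,$$
and its codegeneracies forget points.

The column $s=0$ of $L(Z)$ is a direct summand $\mathbb F_p$. Let $L_+$ be the complementary summand, formed by the columns $s\ge1$.

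**Lemma 5.2.** *The complex $L_+$ is acyclic, but the $E^2$-page of its spectral sequence is nonzero.*

*Proof.* Put $R_s^j=H^j(Z(s);\mathbb F_p)$. The algebra $R_s^*$ is generated by the classes $\omega_{ab}$ pulled back from the direction circles and, in the framed case, by the framing classes $\theta_a$. Degree-one classes square to zero, even for $p=2$, because they are reductions of integral classes.

*Acyclicity.* The simplicial vector space $R^0$ is constant. By Lemma 5.1 it is enough to show that
$$\pi_sR^j=0\qquad\text{for } j\ge1\text{ and } s\le j.\tag{6}$$
For $Z=K_2$ this holds because $R_s^j=0$ in that range, by (1).

Let $Z=fK_2$. The $\theta_a$ generate a simplicial exterior subalgebra $\Theta\subset R$. Filtering by powers of the ideal they generate, we see that $R^j/\Theta^j$ has a finite filtration with quotients
$$H^{j-a}(K_2^\bullet;\mathbb F_p)\otimes\Theta^a,\qquad 0\le a<j.$$
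The first factor is zero in simplicial degrees $\le j-a$, and the second is zero in degrees $<a$. By Eilenberg–Zilber, $\pi_s(R^j/\Theta^j)=0$ for $s\le j$. So $\pi_s\Theta^j\to\pi_sR^j$ is surjective in this range.

The inclusion $\Theta^j\to R^j$ factors through the exterior power $\bigwedge^jR^1$. The normalized complex of $R^1$ has basis $\theta_1$ in degree $1$ and $\omega_{12}$ in degree $2$. The three cofaces $Z(1)\to Z(2)$ send $g$ to
$$(v_0;1,g),\qquad(gv_0;g,g),\qquad(v_0;g,1).$$
Hence $\partial\omega_{12}=-\theta_1$. So $R^1$ is contractible, and therefore so is $\bigwedge^jR^1$. This proves (6).

*Non-vanishing.* For $Z=K_2$, the normalized complex of $R^1$ is spanned by $\omega_{12}$, so $\pi_2R^1\ne0$.

For $Z=fK_2$, formula (1) gives $\dim R_s^2=0,0,3,14,41$ for $s=0,\dots,4$. Since $\dim R_s^2=\sum_i\binom si\dim N_iR^2$, the normalized complex has dimensions $3,5,3$ in degrees $2,3,4$. It vanishes above degree $4$, because a product of two generators involves at most four indices. Its Euler characteristic is $1$, so $\pi_*R^2\ne0$. ∎

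### 5.3. Rigid multiplications

We recall the Hochschild complex of a dg operad $Q$, which may be unbounded; see [LoV, Chapters 6, 9 and 10]. Put
$$\mathfrak g(Q)=\prod_{n\ge1}Q(n),$$
with $Q(n)_i$ placed in degree $i+1-n$. With the usual suspension signs, it has the pre-Lie product $a\star a'=\sum_i\pm a\circ_ia'$ and the associated bracket.

An *$A_\infty$-structure* is an element $\mu=\mu_2+\mu_3+\cdots$ of degree $-1$ such that $d\mu+\mu\star\mu=0$. Subscripts denote arity. We write $\mathfrak g(Q,\mu)$ for $\mathfrak g(Q)$ with differential $d+[\mu,-]$. The filtration by arity is complete. We index its spectral sequence so that $E^1=H_*(Q)$.

A quasi-isomorphism of operads that preserves the $A_\infty$-structures induces an isomorphism on $E^1$, and hence a quasi-isomorphism of Hochschild complexes. Also, $A_\infty$-structures lift along surjective quasi-isomorphisms, by the induction used in Lemma 2.1.

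Suppose now that $Q$ has zero differential. The elements $f\in\mathfrak g(Q)_0$ with invertible $f_1$ form a group under substitution, $f\circledcirc f'=\sum_nf_n(f',\dots,f')$. This group acts by filtered Lie automorphisms
$$\operatorname{Ad}_fa=(f\star a)\circledcirc f^{-1},$$
and the action preserves $A_\infty$-structures. These are the formulas for conjugating coderivations of a tensor coalgebra by its automorphisms. They involve no denominators.

**Lemma 5.3.** *Let $Q$ be an operad with zero differential, finite-dimensional in each arity and degree, with $Q(1)_0=k\cdot\mathrm{id}$. Let $\mu$ be an $A_\infty$-structure with $\mu_2\ne0$ and $H_{-1}\mathfrak g(Q,\mu)=0$. Then the spectral sequence of $\mathfrak g(Q,\mu)$ degenerates at $E^2$.*

*Proof.* For a scalar $c$, put
$$\mu^{(c)}=\sum_{n\ge2}c^{\,n-2}\mu_n .$$
This is an $A_\infty$-structure, because the equation in arity $n$ is multiplied by $c^{n-3}$. We have $\mu^{(1)}=\mu$ and $\mu^{(0)}=\mu_2$.

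First we trivialize the formal deformation $\mu^{(1+t)}$ over $k[[t]]$. Suppose that a deformation of $\mu$ equals $\mu+t^a\nu$ modulo $t^{a+1}$, where $a\ge1$. Then $[\mu,\nu]=0$, so $\nu=[\mu,h]$ for some $h$ of degree zero. Applying $\operatorname{Ad}_{\mathrm{id}+t^ah}$ removes the term $t^a\nu$. By iteration, there is $f\equiv\mathrm{id}\pmod t$ with
$$\mu^{(1+t)}=\operatorname{Ad}_f\mu.\tag{7}$$
The component $f_1$ is a scalar power series. In arity two, (7) reads $\mu_2=f_1^{-1}\mu_2$, so $f_1=\mathrm{id}$.

Fix $N\ge2$ and work modulo arities greater than $N$. The degree-zero elements $\mathrm{id}+f_2+\cdots+f_N$ form a unipotent algebraic group $\Gamma_N$, whose underlying variety is an affine space. It acts algebraically on the finite-dimensional space of elements of degree $-1$. By the Kostant–Rosenlicht theorem, every orbit of a unipotent group on an affine variety is closed [Bor, Proposition 4.10].

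Let $q$ be a polynomial that vanishes on the orbit of $\mu$. The polynomial $f\mapsto q(\operatorname{Ad}_f\mu)$ is identically zero on $\Gamma_N$. By (7), $q(\mu^{(1+t)})=0$ in $k[[t]]$. This expression is a polynomial in $t$, so we may put $t=-1$ and obtain $q(\mu_2)=0$. Since the orbit is closed, it contains $\mu_2$.

Thus $\mathfrak g(Q,\mu)$ and $\mathfrak g(Q,\mu_2)$ are isomorphic as filtered complexes modulo arities greater than $N$. The differential of the second complex raises arity by exactly one, so its $d^r$ vanish for $r\ge2$. A nonzero $d^r$ of $\mathfrak g(Q,\mu)$ starting in arity $s$ would remain nonzero in the truncation with $N=s+r$. Since $N$ is arbitrary, there is no such differential. ∎

### 5.4. Periodic non-formality

**Proposition 5.4.** *Let $P=C_*(Z)$, in arities $\ge1$. There is no diagram of dg operads over $k$*
$$P\longleftarrow P'\xrightarrow{\ \psi\ }B\otimes F$$
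*in which the left map is a surjective quasi-isomorphism, $B$ has zero differential, and $\psi$ induces an isomorphism $H_*(Z)\otimes F\to B\otimes F$.*

*Proof.* Suppose there is such a diagram. Lift the strictly associative $m\in P(2)$ to an $A_\infty$-structure $\mu'$ in $P'$, and put $\mu=\psi(\mu')$. We obtain filtered maps
$$\mathfrak g(B\otimes F,\mu)\longleftarrow\mathfrak g(P'\otimes F,\mu')\longrightarrow\mathfrak g(P\otimes F,m),$$
both of which are isomorphisms on $E^1$.

Up to a shift and the usual signs, the last complex is the product total complex of $C_*(Z^\bullet)\otimes F$ in cosimplicial degrees $\ge1$. Evaluating cochains on chains gives a filtered map from it to the correspondingly shifted complex
$$\operatorname{Hom}_{\mathbb F_p}(L_+,F).$$
This map is also an isomorphism on $E^1$, because each $H_*(Z(s))$ is finite-dimensional.

All these filtrations are complete, and $\operatorname{Hom}_{\mathbb F_p}(-,F)$ is exact and faithful. By Lemma 5.2, $\mathfrak g(B\otimes F,\mu)$ is acyclic. Moreover, its spectral sequence is obtained from that of $L_+$ by applying $\operatorname{Hom}_{\mathbb F_p}(-,F)$.

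The operad $B\otimes F\cong H_*(Z)\otimes F$ is finite-dimensional in each arity and degree. Its part of arity one and degree zero is $k$, and $\mu_2=\psi_*[m]\ne0$. Lemma 5.3 therefore applies, and the spectral sequence of $L_+$ degenerates at $E^2$. This is impossible: by Lemma 5.2 that page is nonzero and the spectral sequence converges to zero. ∎

**Proof of Theorem B.** If $C_*(K_2)$ were formal, we could take the diagram (2) and compose $\beta$ with $H_*(K_2)\to H_*(K_2)\otimes F$. This contradicts Proposition 5.4. ∎

## 6. A fixed plane: proof of Theorem C, case 2

Here $d$ is even, $G$ is connected, and $Z=fK_2$. We first construct a quotient operad $B$ of $H$.

The action of $g\in H_*(G)$ on $E(2)=H_*(S^{d-1})$ has the form
$$g\cdot m=\varepsilon(g)m+\chi(g)b,\qquad g\cdot b=\varepsilon(g)b,$$
where $\varepsilon$ is the augmentation and $\chi$ is a linear functional supported in degree $d-1$. Let $\Lambda[\Delta]$ be the exterior Hopf algebra on a primitive generator of odd degree $d-1$. Define
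$$\rho:H_*(G)\to\Lambda[\Delta],\qquad\rho(g)=\varepsilon(g)+\chi(g)\Delta .$$
The module axiom shows that $\rho$ is an algebra map. It is a coalgebra map because it is identified with the map induced by an orbit map $G\to S^{d-1}$.

So $\ker\rho$ is a Hopf ideal that annihilates $E(2)$. The elements of $E$ that it annihilates are closed under compositions and permutations, so it annihilates all of $E$. We obtain a quotient map of operads
$$H=E\rtimes H_*(G)\longrightarrow B:=E\rtimes\operatorname{im}\rho ,$$
and $\operatorname{pr}:H(n)\to E(n)$ factors through $B(n)$.

Suppose that $C$ is formal, and apply Proposition 3.1. The element $\rho(\bar\tau)$ has odd degree, so it is an $F$-multiple of $\Delta$. By part (a) it annihilates $m\in E(2)$, whereas $\Delta\cdot m=b$. Hence $\rho(\bar\tau)=0$. We therefore have a map of dg operads
$$\psi:P'\xrightarrow{\ \varphi\ }H^{\bar\tau}\longrightarrow B\otimes F$$
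whose target has zero differential. We claim that it induces an isomorphism $H_*(fK_2)\otimes F\to B\otimes F$.

Let $\gamma\in H_1(fK_2(1))$ be the class of the circle. The element $\operatorname{pr}(\gamma\circ_1m)$ generates $H_1(K_2(2))$. By Proposition 3.1(b), $\psi_*(\gamma)\circ_1\psi_*(m)\ne0$. So $\psi_*(\gamma)$ is a nonzero element of odd degree in $\operatorname{im}\rho\otimes F$. It follows that $\operatorname{im}\rho=\Lambda[\Delta]$, and that $\psi_*(\gamma)$ is $\Delta$ times a unit of $F$.

Consequently, the image of
$$H_*(fK_2(n))\otimes F\longrightarrow B(n)\otimes F=E(n)\otimes\Lambda[\Delta]^{\otimes n}\otimes F\tag{8}$$
is a right $\Lambda[\Delta]^{\otimes n}\otimes F$-submodule. By Proposition 3.1(b), it surjects onto $E(n)\otimes F$. The augmentation ideal of $\Lambda[\Delta]^{\otimes n}$ is nilpotent, so (8) is surjective. Both sides have dimension $2^n\,n!$ over $F$, so (8) is an isomorphism.

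This contradicts Proposition 5.4, and completes the proofs of Theorems C and A. ∎
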